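\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Lost and found resonances -- counting along a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Froese and Herbst showed that the resonances of $H_L=-d^2/dx^2+V_1(x)+V_2(x-L)$ accumulate on the real axis with density $L/\pi$ as $L\to\infty$. We give a short proof of their counting theorem. The resonances near the axis lie on a single curve along which a phase is monotone, so the intermediate value theorem counts them. Reflectionless points need no separate treatment, and the error in the count improves from $o(L)$ to $O(1)$. We also give a short proof, without propagation observables or energy cutoffs, of their theorem that the distant potential has almost no effect on the time evolution up to times of order $L^{1-\delta}$.
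\end{abstract}

\tableofcontents

\section{Introduction}

A wave caught between two potentials a distance $L$ apart is reflected back and forth, and loses part of its amplitude at each reflection. A resonance is a complex momentum $k$ at which a round trip reproduces the wave. This condition has the form
\[
e^{2ikL}=f(k),
\]
where $1/f$ is the product of two reflection coefficients. When $L$ is large the left side varies much faster than the right, so we expect a row of solutions just under the real axis, spaced about $\pi/L$ apart. What happens at a real momentum where one of the potentials does not reflect? There $f$ has a pole, and it can no longer be treated as slowly varying.

Froese and Herbst [FH], following work of Herbst and Mavi [HM] on a distant Dirichlet condition, showed that the row dips to a depth of order $L^{-1}\log L$ at such a point but keeps its density. This is their Theorem 3.1. They obtain the count by matching each resonance with an approximate one, using Rouch\'e's theorem. The approximations involve the logarithm at regular points of $f$, and the branches of the Lambert $W$ function at poles. Borisov and Zezyulin [BZ] later solved the same equation for complex potentials by a contraction argument, in a disk about $k=0$ where $f$ has no zeros or poles. A similar dip occurs in Klopp's study [K] of truncated periodic operators.

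Our starting point is that real poles of $f$ help. Write the equation as $\Phi(k)\in2\pi\Z$, with $\Phi=2Lk+i\log f$. Below the real axis, each real pole makes a \emph{positive} contribution to $\Re\Phi'$. So $\Re\Phi'>0$ on a whole rectangle below the axis, whether or not there are poles on its upper edge. (This inequality is familiar from the Noshiro--Warschawski univalence criterion [D, Chapter 2].) The set where $\Phi$ is real is then a graph, $\Phi$ is monotone along it, and the count can be read off at its two ends. No individual resonance has to be located. Section \ref{sec:H} recalls the reduction to $e^{2ikL}=f(k)$, and Section \ref{sec:count} contains the proof.

Next we check, briefly, that the same equation gives the limiting resonance set found in [FH] when the distant potential is $e^{-cL}\delta(x-L)$.

Finally we turn to the time evolution. Theorem 5.2 of [FH] says that the evolutions with and without $V_2(x-L)$ stay close for a long time. It is proved there by Skibsted's method of propagation observables [S]. Another route is through the bounds on the growth of moments that go back to Hunziker [H] and Radin and Simon [RS]. We need neither, since a comparison with the free evolution is enough.

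No result from these papers is used in the proofs below.

\section{Hamiltonian and resonances}\label{sec:H}

The setting and notation are essentially those of [FH]. Each of $V_1$, $V_2$ is real, and is the sum of a compactly supported continuous function and finitely many multiples of delta functions. We assume $\supp V_1\subset(-\infty,0]$ and $\supp V_2\subset[0,\infty)$, and put
\[
H=-d^2/dx^2+V_1(x),\qquad H_L=H+V_2(x-L).
\]
A term $\alpha\delta(x-x_0)$ in the potential means that solutions are continuous at $x_0$ and that $\psi'$ jumps there by $\alpha\psi(x_0)$.

Let $\psi_j$ solve $-\psi''+V_j\psi=k^2\psi$, with $\psi_1=e^{-ikx}$ to the left of $\supp V_1$ and $\psi_2=e^{ikx}$ to the right of $\supp V_2$. The functions
\begin{align*}
A_1(k)&=ik\psi_1(0)-\psi_1'(0+), & B_1(k)&=ik\psi_1(0)+\psi_1'(0+),\\
A_2(k)&=ik\psi_2(0)+\psi_2'(0-), & B_2(k)&=ik\psi_2(0)-\psi_2'(0-)
\end{align*}
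are entire, and
\begin{equation}\label{eq:AB}
2ik\psi_1=A_1e^{-ikx}+B_1e^{ikx}\quad(x>0),\qquad
2ik\psi_2=A_2e^{ikx}+B_2e^{-ikx}\quad(x<0).
\end{equation}

\begin{definition}
A point $k$ of $\C_-=\{\Im k<0\}$ is a \emph{resonance} of $H_L$ if $\psi_1(x)$ and $\psi_2(x-L)$ are proportional for $0<x<L$. Equivalently, $-\psi''+(V_1(x)+V_2(x-L))\psi=k^2\psi$ has a nonzero solution that is outgoing at both ends.
\end{definition}

In the same sense, the zeros of $A_j$ in $\C_-$ are the resonances of $V_j$ alone. The nonzero zeros of $B_j$ are called \emph{reflectionless points}. By \eqref{eq:AB}, the resonances of $H_L$ are the zeros in $\C_-$ of
\begin{equation}\label{eq:F}
F_L(k)=B_1(k)B_2(k)-e^{-2ikL}A_1(k)A_2(k).
\end{equation}
Following [FH], define the meromorphic function
\[
f=\frac{A_1A_2}{B_1B_2},
\]
and let $\cR(L)$ be the set of solutions of $e^{2ikL}=f(k)$. Here, as in [FH], it is understood that $B_1B_2$ is not identically zero. Every point of $\cR(L)$ is a zero of $F_L$, and the converse holds away from the zeros of $B_1B_2$.

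For real $k$ the current $\Im(\overline{\psi_j}\psi_j')$ does not depend on $x$. Evaluating it on both sides of $\supp V_j$ gives $|A_j|^2=|B_j|^2+4k^2$. We have therefore shown the following.

\begin{proposition}\label{prop:f}
For real $k\neq0$ we have $1<|f(k)|\le\infty$. Hence $\cR(L)\cap\R\subset\{0\}$ and, by continuity, $f$ has no real zeros. The set $\cR(L)\cap\C_-$ consists of resonances, and contains every resonance at which $B_1B_2\ne0$.
\end{proposition}

\section{Resonances as $L\to\infty$ for a fixed distant potential}\label{sec:count}

Here is the counting theorem of [FH], with a sharper error term. Points are counted without multiplicity, and $[a,b]\times J$ denotes the set $\{k:\Re k\in[a,b],\ \Im k\in J\}$.

\begin{theorem}\label{thm:count}
Let $0\le a<b<\infty$.
\begin{enumerate}
\item[(i)] For each $c>0$, the number $N(L)$ of points of $\cR(L)$ in $[a,b]\times[-c,0]$ satisfies
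\[
N(L)=\frac{(b-a)L}{\pi}+O(1)\qquad\text{as }L\to\infty.
\]
\item[(ii)] If $f$ has no pole in $[a,b]$, put $d(L)=c_1/L$, with a suitable constant $c_1>0$ depending only on $f$, $a$ and $b$. If $f$ has poles in $[a,b]$, all of order at most $p$, put $d(L)=(p/2)L^{-1}\log L$. Then for each $c_2>0$ the number of resonances in $[a,b]\times[-c_2,-d(L)]$ remains bounded as $L\to\infty$.
\end{enumerate}
\end{theorem}

We first dispose of the resonances that stay away from the real axis.

\begin{proposition}\label{prop:deep}
The number of resonances in a compact set $K\subset\C_-$ remains bounded as $L\to\infty$.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, $F_L\to B_1B_2$ locally uniformly in $\C_-$. Cover $K$ by finitely many disks, with closures in $\C_-$, on whose boundaries $B_1B_2\neq0$. By Hurwitz's theorem, for large $L$ the functions $F_L$ and $B_1B_2$ have equally many zeros, with multiplicity, in each disk.
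\end{proof}

Now we look near the axis. Let $x_1,\dots,x_m$ be the poles of $f$ in $[a,b]$, if there are any, and let $p_1,\dots,p_m$ be their orders. Write
\begin{equation}\label{eq:g}
f(k)=g(k)\prod_{j=1}^m(k-x_j)^{-p_j}.
\end{equation}
By Proposition \ref{prop:f}, $g$ has neither zeros nor poles on $[a,b]$. Fix $\eta\in(0,1)$ so small that $g$ has an analytic logarithm in a neighbourhood of the closure of
\[
S=[a,b]\times[-\eta,0).
\]

\begin{proposition}\label{prop:strip}
The number of points of $\cR(L)$ in $S$ is $(b-a)L/\pi+O(1)$.
\end{proposition}

\begin{proof}
For $k\in S$ define
\begin{equation}\label{eq:Phi}
\Phi(k)=2Lk+i\log g(k)-i\sum_j p_j\log(k-x_j),\qquad -\pi<\arg(k-x_j)<0.
\end{equation}
Then $e^{i\Phi}=e^{2ikL}/f$, so we must count the points where $\Phi\in2\pi\Z$. Writing $k=x+iy$, we have on $S$, with $C$ independent of $L$,
\begin{equation}\label{eq:parts}
|\Re\Phi-2Lx|\le C,\qquad \Im\Phi=2Ly+\log|f|.
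\end{equation}
Since $y<0$ and $g'/g$ is bounded on $S$, we also have, for large $L$,
\begin{equation}\label{eq:key}
\frac{\partial}{\partial y}\Im\Phi=\Re\Phi'
=2L-\Im\frac{g'}{g}+\sum_j\frac{p_j|y|}{|k-x_j|^2}\ \ge\ L.
\end{equation}
Thus $\Im\Phi$ increases strictly along each vertical segment in $S$. In particular, the edges $x=a$ and $x=b$ each contain at most one point of $\cR(L)$.

For large $L$, $\Im\Phi$ is negative on the whole bottom edge $y=-\eta$. For $a<x<b$ it tends to $\log|f(x)|\in(0,\infty]$ as $y\uparrow0$. So it vanishes at exactly one height $y(x)\in(-\eta,0)$, and $y(x)$ is smooth by the implicit function theorem. The function
\[
\theta(x)=\Phi(x+iy(x)),\qquad a<x<b,
\]
is real, and its derivative $\Phi'\cdot(1+iy')$ never vanishes. Hence $\theta$ is strictly monotone. By \eqref{eq:parts}, its range is an interval of length $2L(b-a)+O(1)$. This interval contains $(b-a)L/\pi+O(1)$ multiples of $2\pi$, and each is attained exactly once.
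\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
The argument for (ii) is the comparison of moduli made in [FH]. Put $p=0$ if there are no poles in $[a,b]$. The points $x_j$ are distinct, so at each $k$ at most one factor in \eqref{eq:g} can be large. Hence $|f(k)|\le M|\Im k|^{-p}$ on $S$ for some $M>1$. If $k\in\cR(L)\cap S$ and $t=-\Im k$, then $e^{2Lt}=|f(k)|$, and so
\[
t^pe^{2Lt}\le M.
\]
The left side increases with $t$. At $t=d(L)$ it equals $M^2$ if $p=0$ and we take $c_1=\log M$, and it equals $(\frac p2\log L)^p$ if $p\ge1$. So for large $L$,
\begin{equation}\label{eq:depth}
\Im k>-d(L)\qquad\text{for all }k\in\cR(L)\cap S.
\end{equation}
Any other resonance in $S$ is one of the finitely many zeros of $B_1B_2$ there. Proposition \ref{prop:deep} bounds the number of resonances in $[a,b]\times[-c_2,-\eta]$. This proves (ii).

Since $d(L)\to0$, \eqref{eq:depth} shows that for large $L$ all the points counted in Proposition \ref{prop:strip} lie in $[a,b]\times[-c,0]$. The remaining points of $\cR(L)$ in this rectangle are possibly $k=0$, and boundedly many in $[a,b]\times[-c,-\eta]$. This proves (i).
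\end{proof}

The theorem did not require the positions of the resonances, but \eqref{eq:key} gives these too. Near $k_0\in\R$ write $f=g/(k-k_0)^p$, with $p\ge0$ and $g(k_0)\neq0$. Call $\kappa$ an \emph{approximate resonance} if
\[
e^{2i\kappa L}(\kappa-k_0)^p=g(k_0).
\]
These are the approximations used in [FH], where they are expressed by logarithms for $p=0$ and by Lambert functions for $p\ge1$. Let $B(k_0,r)$ be the open disk with centre $k_0$ and radius $r$.

\begin{proposition}\label{prop:pos}
Given $\epsilon\in(0,1/2)$, there is $\delta>0$ such that the following holds for large $L$. Each approximate resonance in $B(k_0,\delta)$ is within $\epsilon/L$ of exactly one point of $\cR(L)$. Each point of $\cR(L)\cap B(k_0,\delta)$ is within $\epsilon/L$ of exactly one approximate resonance.
\end{proposition}

\begin{proof}
Define $\Phi$ by \eqref{eq:Phi} with the single factor $(k-k_0)^{-p}$, and define $\Phi_0$ in the same way with $g(k_0)$ in place of $g$. Choose $\delta$ so that $g'/g$ is bounded and $|\log g-\log g(k_0)|<\epsilon$ on $B(k_0,2\delta)$. If $p\ge1$, require also that $|f|$ and $|g(k_0)||k-k_0|^{-p}$ exceed $e^{2p+2}$ there. In that case the solutions of either equation in this disk have $\Im k<-(p+1)/L$.

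Suppose $\kappa\in B(k_0,\delta)$ and $\Phi_0(\kappa)=2\pi j$. For large $L$, both phases are analytic on the closed disk $\Delta$ of radius $\epsilon/L$ about $\kappa$, and $|k-k_0|\ge p/L$ on $\Delta$. As in \eqref{eq:key}, their derivatives on $\Delta$ have real part at least $L$, and they have modulus at most $4L$. Integrating along radii gives
\[
L|k-\kappa|\le|\Phi_0(k)-2\pi j|\le4\epsilon\qquad(k\in\Delta).
\]
Since $|\Phi-\Phi_0|<\epsilon$, Rouch\'e's theorem shows that $\Phi=2\pi j$ has exactly one solution in $\Delta$. No other multiple of $2\pi$ is attained there, because $|\Phi-2\pi j|<5\epsilon$. For the second statement, exchange $\Phi$ and $\Phi_0$.
\end{proof}

\section{Resonances as $L\to\infty$ for an exponentially weak delta function}

In this section $H_L=H+e^{-cL}\delta(x-L)$ with $c>0$. We recover the limiting picture of [FH, Proposition 4.2]. We do not rederive the finer expansions given there.

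\begin{proposition}
The following points of $\C_-$ are limits of resonances of $H_L$ as $L\to\infty$: all points of the line $\Im k=-c/2$, the zeros of $A_1$ above this line, and the zeros of $B_1$ below it. Every other point of $\C_-$ has a neighbourhood that contains no resonance for large $L$.
\end{proposition}

\begin{proof}
Now $A_2=2ik-e^{-cL}$ and $B_2=e^{-cL}$, so the resonances are the zeros in $\C_-$ of
\[
G_L(k)=(2ik-e^{-cL})A_1(k)-e^{(2ik-c)L}B_1(k).
\]
Above the line $G_L\to2ikA_1$, and below it $e^{-(2ik-c)L}G_L\to-B_1$, locally uniformly. Hurwitz's theorem settles all points off the line.

On the line, it suffices to treat the dense set of points $k_0$ where $A_1B_1\neq0$. On a small disk about $k_0$, the function $h_L=(2ik-e^{-cL})A_1/B_1$ has an analytic logarithm that is bounded uniformly for large $L$. Choose $j\in\Z$ so that $k_j=\pi j/L-ic/2$ is within $\pi/L$ of $k_0$. By Rouch\'e's theorem the equation $k-k_j=(2iL)^{-1}\log h_L(k)$ has a solution in the disk for large $L$. This solution is a zero of $G_L$, and it is within $O(1/L)$ of $k_0$.
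\end{proof}

Since $A_1$ and $B_1$ have no common zero in $\C_-$, the resonances of $H$ below the line are not limits of resonances of $H_L$.

\section{Time evolution -- lost resonances}

We return to $H_L=H+V_2(x-L)$. The resonances of $H$ are in general absent from the limiting resonance set of $H_L$, but they still govern the evolution of a localized state for a long time. The following statement contains Theorem 5.2 of [FH].

\begin{theorem}\label{thm:time}
Let $V_1,V_2\in C_0^\infty(\R)$ be real and let $\psi\in\cS(\R)$. For each integer $m\ge0$ there is a constant $C_m$ such that, for all large $L$ and all $t\ge0$,
\begin{equation}\label{eq:time}
\|e^{-itH_L}\psi-e^{-itH}\psi\|\le C_mL^{-m}(1+t)^{m+2}.
\end{equation}
In particular, for any $\delta\in(0,1)$ and any $c>0$, the left side is $O(L^{-n})$ for every $n$, uniformly for $0\le t\le cL^{1-\delta}$.
\end{theorem}

\begin{remark}
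The idea is to view $V_1e^{-isH}\psi$ as a source term in the free equation. This source stays smooth and localized, uniformly in $s$, so the free waves it emits take a long time to reach $x=L$. The argument loses a power of $t$ compared with the moment bounds of [H] and [RS], which does not matter because $m$ is arbitrary.
\end{remark}

\section{Appendix: Proof of Theorem \ref{thm:time}}

Put $H_0=-d^2/dx^2$, $V_{2,L}(x)=V_2(x-L)$ and $u(t)=e^{-itH}\psi$. Constants may depend on $m$, $\psi$ and the potentials, but not on $t$ or $L$.

First, for every $\psi\in\cS$ and every integer $r\ge0$, the norm of $u(t)$ in the Sobolev space $W^{2r,2}$ is bounded in $t$. For $r=0$ this is unitarity. The step from $r$ to $r+1$ follows from
\[
\partial_x^2u(t)=V_1u(t)-e^{-itH}H\psi,
\]
since $H\psi\in\cS$. As $V_1\in C_0^\infty$, it follows that
\[
\mathcal B=\{\psi\}\cup\{V_1u(s):s\ge0\}
\]
is a bounded subset of $\cS$.

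Next, for large $L$ the support of $V_{2,L}$ lies in $\{x\ge L/2\}$. By Plancherel's theorem and the Leibniz rule, for $\varphi\in\mathcal B$ and $t\ge0$,
\begin{align*}
\|V_{2,L}e^{-itH_0}\varphi\|
&\le CL^{-m}\|x^me^{-itH_0}\varphi\|\\
&=CL^{-m}\|\partial_\xi^m(e^{-it\xi^2}\hat\varphi)\|
\le C'L^{-m}(1+t)^m.
\end{align*}
Applying this to each term in Duhamel's formula
\[
u(t)=e^{-itH_0}\psi-i\int_0^te^{-i(t-s)H_0}V_1u(s)\,ds
\]
gives $\|V_{2,L}u(t)\|\le C'L^{-m}(1+t)^{m+1}$. Duhamel's formula for the pair $H_L$, $H$ now yields
\[
\|e^{-itH_L}\psi-u(t)\|\le\int_0^t\|V_{2,L}u(s)\|\,ds\le C'L^{-m}(1+t)^{m+2},
\]
which is \eqref{eq:time}. For $t\le cL^{1-\delta}$ the right side is $O(L^{2-\delta m})$, and we take $m\ge(n+2)/\delta$. \qed

\end{document}
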